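\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
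\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bW}{\boldsymbol{W}}

\title{An Asymptotic Solution of Lindstr\"om's Unique-Sum Problem\\ over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets $\cX,\cY\subseteq\{0,1,\dots,q-1\}^n$ form a \emph{unique-sum pair} if the sums $\bx+\by$ with $\bx\in\cX$ and $\by\in\cY$ are all different. These pairs are the zero-error codes of the two-user adder channel. The largest value of $|\cX||\cY|$ grows like $\mu_q^n$. A product construction and Lindstr\"om's entropy argument give
$$
2q-2\leq\mu_q\leq 2q-4+2\sqrt2 .
$$
We close this gap as $q\to\infty$ by proving that $\mu_q=2q-2+o(1)$. More generally, the largest value of $|\cX|^p|\cY|$ has exponential base $2^p(q-2)+2+o(1)$, uniformly for $0\leq p\leq1$. This determines the whole zero-error capacity region to within $o(1/q)$ bits, while its distance from the Shannon capacity region has order $1/q$. We also prove a stability theorem with the optimal constant. The main tool is a \emph{sparse coupling}, which correlates two codewords on about $n/q$ coordinates at nearly the cost that would be paid if their coordinates were independent.
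\end{abstract}

\section{Problem Formulation and Main Results}

Let $q\geq2$, put $N\triangleq q-1$, and write $[a:b]$ for the set of integers from $a$ to $b$. Nonempty sets $\cX,\cY\subseteq[0:N]^n$ form an \emph{$n$-dimensional $q$-ary unique-sum pair} if $|\cX+\cY|=|\cX||\cY|$, where addition is in $\mathbb Z^n$. For $0\leq p\leq 1$, let $M_q(n,p)$ be the maximum of $|\cX|^p|\cY|$ over these pairs. Cartesian products preserve the unique-sum property, so
\begin{align*}
\mu_q(p)\triangleq\lim_{n\to\infty}M_q(n,p)^{1/n}=\sup_{n\geq 1}M_q(n,p)^{1/n}
\end{align*}
exists. We abbreviate $\mu_q\triangleq\mu_q(1)$.

The \emph{zero-error capacity region} $\mathcal C_q$ of the $q$-ary adder channel is the closure of the set of nonnegative pairs $(R_1,R_2)$ dominated by $(\frac1n\log|\cX|,\frac1n\log|\cY|)$ for some unique-sum pair. Here $\log$ has base $2$. The region is convex and symmetric, and $\log\mu_q(p)$ is the maximum of $pR_1+R_2$ on it. Hence the function $\mu_q(\cdot)$ determines $\mathcal C_q$. Two quantities are of particular interest: the \emph{optimal sum rate} $\log\mu_q$, and the \emph{corner rate}
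\begin{align*}
\beta_q\triangleq\max\{R_1:\ (R_1,\log q)\in\mathcal C_q\}.
\end{align*}

Earlier work has concentrated on $q=2$. Lindstr\"om~\cite{Lindstrom} proved $\sqrt6\leq\mu_2\leq\sqrt8$. His upper bound comes from the maximum entropy of a sum of two independent bits, and it stood until Zhang~\cite{Zhang} lowered the exponent from $3/2$ to about $1.4884$ by coordinate projection. Yu~\cite{Yu} iterated the projection and refined the constructions of~\cite{MO,Balogh}, obtaining
\begin{align*}
1.3186<\log\mu_2<1.4801.
\end{align*}
For the corner rate, Kasami, Lin, Wei and Yamamura~\cite{KLWY} achieved $1/4$, and Wiman~\cite{Wiman} achieved $0.2563$. The upper bound $1/2$ was reduced in~\cite{UL,OS,AKKN,YAC}; for example, \cite{AKKN} gives $0.4228$. These converses show that zero error has a cost, but they remain far from the constructions.

The same gap is present for larger alphabets. The pair $\cX=\{0,N\}^n$, $\cY=[0:N-1]^n$ gives a lower bound. Lindstr\"om's argument, combined with Kova\v{c}evi\'c's determination of the maximum entropy of a sum of two independent $q$-ary variables~\cite[Thm.~2.1]{Kovacevic}, gives an upper bound:
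\begin{align}
2q-2\leq\mu_q\leq2q-4+2\sqrt2.\label{eq:classical}
\end{align}
These differ by $2\sqrt2-2\approx0.83$ for every $q$. Our main result is a converse that meets the constructions as $q$ grows, along the entire boundary of $\mathcal C_q$.

\begin{theorem}\label{thm:main}
For all $q\geq2$ and $0\leq p\leq1$, we have $\mu_q(p)\geq2^p(q-2)+2$. As $q\to\infty$,
\begin{align*}
\mu_q(p)=2^p(q-2)+2+o(1)\qquad\textup{uniformly for }0\leq p\leq 1.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:main}
As $q\to\infty$,
\begin{align*}
\mu_q=2q-2+o(1)\qquad\textup{and}\qquad\beta_q=1-\frac{2+o(1)}{q}.
\end{align*}
\end{corollary}

\begin{remark}
If a vanishing average error probability is allowed, the rate pair $(I(X;X+Y),H(Y))$ is achievable for any independent inputs $X,Y$. Take $X$ uniform on $\{0,N\}$, and let $Y$ be a mixture of the uniform laws on $\{0,N\}$ and $[1:N-1]$. Optimizing the mixture gives
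\begin{align*}
2^{pR_1+R_2}=2^p(q-2)+2^{1+p/2},
\end{align*}
and a uniform $Y$ gives the corner rate $1-1/q$. Theorem~\ref{thm:main} therefore separates the two capacity regions in every fixed direction $p>0$ for large $q$. At the corner, the shortfall from one bit is asymptotically $2/q$ under zero error, compared with $1/q$ for this scheme.
\end{remark}

The proof also describes the nearly optimal pairs. Let $\bX$ and $\bY$ be uniform on $\cX$ and $\cY$, and define
\begin{align*}
\Delta(\cX,\cY)\triangleq\frac1n\sum_{i=1}^n\min\big\{\PP(0<X_i<N),\ \PP(0<Y_i<N)\big\}.
\end{align*}

\begin{theorem}\label{thm:stability}
Every $q$-ary unique-sum pair satisfies
\begin{align*}
\big(|\cX||\cY|\big)^{1/n}\leq2q-2-4\Delta(\cX,\cY)+o(1),
\end{align*}
where the error term depends only on $q$.
\end{theorem}

Thus, in almost every coordinate of a nearly optimal pair, one of the codes almost always uses $0$ or $N$. The constant $4$ is best possible: the pair $\cX=\{1,N-1\}^n$, $\cY=[1:N-2]^n$ has $\Delta=1$ and base $2q-6$.

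The error terms cannot be removed, because the product construction is not exactly optimal.

\begin{proposition}\label{prop:gluing}
For all sufficiently large $q$, we have $\mu_q>2q-2+0.6/q$.
\end{proposition}

Our converses hold in every dimension, but they are asymptotic in $q$. They do not improve the bounds for $q=2$, and we do not determine the order of the error term.

The idea is as follows. Suppose that one code uses only $0$ and $N$, and that the other is spread over the alphabet. The sums $0$ and $2N$ can occur only in the roughly $n/N$ coordinates where the second word has an extreme symbol. If the first word can be made to take the opposite extreme there, at a cost of one bit per coordinate, then these two sums become useless. Section~\ref{sec:flat} shows that a nearly uniform sum forces approximately this structure on a single coordinate. Section~\ref{sec:coupling} builds the required coupling for arbitrary codes, whose coordinates may be strongly dependent and whose roles may change from one coordinate to another. Section~\ref{sec:proofs} completes the proofs.

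Several ingredients have precedents. Counting atypically correlated pairs of codewords underlies the binary converses~\cite{UL,OS,AKKN,Zhang}, and using differences as well as sums is standard in that work. Lemma~\ref{lem:pinning} is a variational form of the pinning principle~\cite{Montanari,RT}; see also~\cite{Austin,Eldan}. Coordinate-by-coordinate couplings are familiar from Marton's work~\cite{Marton}. The lower bound in Theorem~\ref{thm:main} adapts the linear-code idea of~\cite{KLWY}, with an information-set argument as in~\cite{Tolhuizen}. Proposition~\ref{prop:gluing} uses the weight-separation idea of~\cite{CvT,Balogh}.

\section{Flat Pairs}\label{sec:flat}

From now on, entropy, mutual information and the relative entropy $\KL$ are measured in nats. The notation $o(\cdot)$ and $O(\cdot)$ refers to $N\to\infty$ with the declared constants fixed. All estimates are uniform in the dimension, the coordinate and the distributions involved.

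For $x\in[0:N]$, let $d(x)\triangleq\min\{x,N-x\}$. Let $b(x)\triangleq1$ if $x>N/2$, and $b(x)\triangleq-1$ otherwise.

\begin{definition}
Let $D\geq1$. A pair $(U,V)$ of independent random variables on $[0:N]$ is $D$-flat if both $U+V$ and $U+N-V$ have entropy at least $\ln(2N+1)-D/N$. It is oriented if $\E d(U)\leq\E d(V)$.
\end{definition}

Interchanging $U$ and $V$ preserves flatness. Let $Z$ be either of the two variables in the definition. Since $\sum_z(\sqrt{P(z)}-\sqrt{Q(z)})^2\leq\KL(P\|Q)$, every $A\subseteq[0:2N]$ satisfies
$\big|\sqrt{\PP(Z\in A)}-\sqrt{|A|/(2N+1)}\big|\leq\sqrt{D/N}$. Consequently,
\begin{align}
\big|2N\,\PP(Z\in A)-|A|\big|\leq4\sqrt{D|A|}+4D.\label{eq:cells}
\end{align}

The first lemma says that one member of a flat pair stays within a bounded distance of the ends of the alphabet, while the other is evenly spread.

\begin{lemma}\label{lem:rigidity}
Fix $D\geq1$ and $\gamma>0$. There is an integer $k=k(D,\gamma)$ such that, for all large $N$, every oriented $D$-flat pair satisfies
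\begin{align}
\PP\big(d(U)>k\big)&\leq\gamma,\label{eq:tight}\\
\big|N\,\PP(V\in J)-|J|\big|&\leq k+\gamma|J|\qquad\textup{for every interval }J\subseteq[0:N].\label{eq:spread}
\end{align}
Moreover, $H(U)\leq\ln N$ for large $N$, and
\begin{align}
\PP\big(b(U)\neq\sgn(U+V-N)\big)=o(1),\qquad\E b(U)=o(1).\label{eq:sign}
\end{align}
\end{lemma}

We next define a weight that favors sums near $N$ and penalizes sums near $0$ and $2N$. Its parameters are $\theta\in[1/2,1)$, $u\in[1,2]$ and integers $1\leq K\leq L$, with $N>4L$. Put
\begin{align*}
t(j)&\triangleq\theta\max\{1-|j|/K,\,0\}, &&j\in\mathbb Z,\\
\omega(z)&\triangleq u^{\ind\{z=N\}}\big(1+t(z-N)-t(z)-t(2N-z)\big), &&z\in[0:2N].
\end{align*}
Then $1-\theta\leq\omega\leq4$, and for $x,y\in[0:N]$,
\begin{align}
\omega(x+y)\geq1\qquad\text{whenever }d(y)\geq K.\label{eq:bulk}
\end{align}
The total weight is
\begin{align}
\Omega\triangleq\sum_{z=0}^{2N}\omega(z)=2N+(1-\theta)+(1+\theta)(u-1).\label{eq:Omega}
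\end{align}
Our coupling will approximately multiply the probability of the symbol pair $(x,y)$ by
\begin{align*}
w(x,y)\triangleq1+b(x)s(y),\qquad\text{where }s(y)\triangleq t(y)-t(N-y).
\end{align*}
The resulting gain in logarithmic weight, less the entropy cost, is described by
\begin{align*}
G(x,y)\triangleq\ind\{d(y)\leq L\}\,w(x,y)\ln\frac{\omega(x+y)}{w(x,y)}.
\end{align*}
Finally, define
\begin{align*}
\Phi_u(U,V)\triangleq u-1-2\,\PP(0<U<N)-2N(\ln u)\,\PP\big(\{U,V\}=\{0,N\}\big).
\end{align*}

\begin{proposition}\label{prop:single}
For every $D\geq1$ and $0<\epsilon\leq1$, there are $\theta,K,L$ such that, for all large $N$, all $u\in[1,2]$ and all oriented $D$-flat pairs,
\begin{align*}
\frac{\Omega-2N}{2}-N\,\E G(U,V)\leq\Phi_u(U,V)+\epsilon.
\end{align*}
\end{proposition}

\subsection{Proof of Lemma~\ref{lem:rigidity}}

In this proof, $C$ denotes an absolute constant that may change from line to line. Write $\alpha_j\triangleq\PP(d(U)>j)$.

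\medskip\noindent\textbf{Step 1: the largest scale.}
We have
\begin{align*}
\cos\frac{\pi(U+V)}N+\cos\frac{\pi(U+N-V)}N=-2\sin\frac{\pi U}N\sin\frac{\pi V}N.
\end{align*}
By flatness and Pinsker's inequality, the left side has expectation $o(1)$. Since $\sin(\pi x/N)\geq2d(x)/N$, independence gives $\E d(U)\,\E d(V)=o(N^2)$. The pair is oriented, so $\E d(U)=o(N)$.

\medskip\noindent\textbf{Step 2: concentration of $U$ spreads $V$.}
Let $j\geq D$ be an integer with $\alpha_j\leq1/2$. We claim that every interval $J\subseteq[0:N]$ satisfies
\begin{align}
\big|N\,\PP(V\in J)-|J|\big|\leq C\big(j+(\alpha_j+D/j)|J|\big).\label{eq:scale}
\end{align}
Work first modulo $N$. An arc of $\ell\geq1$ residues has $2\ell$ or $2\ell+1$ preimages in $[0:2N]$. By~\eqref{eq:cells}, $N$ times the probability that $U+V$ lies in this arc differs from $\ell$ by at most $C(j+D\ell/j)$.

Let $J$ be an arc. Obtain $J^+$ by extending it by $j$ points at each end, and $J^-$ by removing $j$ points at each end. These may be the whole circle and the empty set, respectively. Independence gives
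\begin{align*}
(1-\alpha_j)\,\PP(V\in J)\leq\PP(U+V\in J^+).
\end{align*}
This proves the upper estimate in~\eqref{eq:scale} for arcs. In particular, $V$ lies in any given translate of $J^-$ with probability at most $C(|J|+j)/N$. Hence
\begin{align*}
\PP(U+V\in J^-)\leq\PP(V\in J)+C\alpha_j(|J|+j)/N,
\end{align*}
which proves the lower estimate. The arc $\{0\}$ shows that $N\,\PP(V\in\{0,N\})\leq Cj$, so~\eqref{eq:scale} also holds for intervals.

\medskip\noindent\textbf{Step 3: spreading of $V$ concentrates $U$ further.}
By~\eqref{eq:scale}, there are absolute constants $c_0\in(0,1/2]$ and $B\in\mathbb N$ such that the conditions
\begin{align}
D/c_0\leq j\leq N/(10B),\qquad\alpha_j\leq c_0\label{eq:range}
\end{align}
imply $\PP(Bj\leq V\leq2Bj)\geq j/N$. For an integer $0\leq r<N/2$, put
\begin{align*}
\psi_r(z)\triangleq\ind\{|z-N|\leq r\}-\ind\{\min(z,2N-z)\leq r\}.
\end{align*}
This function is invariant under $z\mapsto2N-z$. Up to this reflection and their order, the numbers $x+y$ and $x+N-y$ are $d(x)+d(y)$ and $N+d(x)-d(y)$. Therefore
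\begin{align*}
\psi_r(x+y)+\psi_r(x+N-y)\geq\ind\big\{|d(x)-d(y)|\leq r<d(x)+d(y)\big\}.
\end{align*}
Sum this over $0\leq r<3Bj$ and take expectations at $(U,V)$. If $j/2<d(U)\leq j$ and $Bj\leq V\leq2Bj$, the sum on the right equals $2d(U)>j$. By~\eqref{eq:cells}, the expected sum on the left is at most $Cj\sqrt{Dj}/N$. Thus~\eqref{eq:range} implies
\begin{align}
\PP\big(j/2<d(U)\leq j\big)\leq C_1\sqrt{D/j}\label{eq:dyadic}
\end{align}
for an absolute constant $C_1$.

\medskip\noindent\textbf{Step 4: descent.}
Let $j^*$ be the largest power of two not exceeding $N/(10B)$. Step~1 gives $\alpha_{j^*}=o(1)$. Fix a power of two $j_0\geq D/c_0$ with $3C_1\sqrt{D/j_0}\leq c_0/2$. For large $N$, downward induction with~\eqref{eq:dyadic} gives
\begin{align*}
\alpha_j\leq\alpha_{j^*}+C_1\sum_{i\geq1}\sqrt{\frac{D}{2^ij}}\leq o(1)+3C_1\sqrt{D/j}\leq c_0
\end{align*}
for all powers of two $j$ between $j_0$ and $j^*$. Taking $j_0$ large in terms of $D$ and $\gamma$, and applying~\eqref{eq:scale} at $j_0$, proves~\eqref{eq:tight} and~\eqref{eq:spread}.

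With $\gamma=1/2$, we obtain $H(U)\leq\ln2+\ln(2k+2)+\frac12\ln q\leq\ln N$ for large $N$. Next, $b(U)=\sgn(U+V-N)$ whenever $d(U)<d(V)$. For every fixed $\gamma$, the latter event has probability at least $1-\gamma-O(1/N)$. This proves the first part of~\eqref{eq:sign}. The second follows from Pinsker's inequality, because $\sgn(z-N)$ has mean zero under the uniform law. \qed

\subsection{Proof of Proposition~\ref{prop:single}}

By~\eqref{eq:spread}, we have $N\,\PP(V\in\{0,N\})\leq C_D$ for a constant depending only on $D$. Choose $\theta$ so that $(1-\theta)(3+C_D)\leq\epsilon/3$.

Compared with the case $u=1$, the function $G$ increases by at least $(1+\theta)\ln u$ at $(0,N)$ and $(N,0)$, and it decreases nowhere. In view of~\eqref{eq:Omega} and the choice of $\theta$, it suffices to prove, for $u=1$, that
\begin{align}
N\,\E G(U,V)\geq2\theta\,\PP(0<U<N)-2\epsilon/3.\label{eq:goal}
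\end{align}

Let $\beta\in(0,1/2)$ and $\delta\in(0,1)$ be small constants to be chosen. By~\eqref{eq:spread}, for every sufficiently large fixed $K$ and all large $N$,
\begin{align}
\big|N\,\PP(V\in J)-|J|\big|\leq\delta K\qquad\text{for intervals $J\subseteq[0:N]$ with }|J|\leq2K.\label{eq:disc}
\end{align}

Fix $x$ with $a\triangleq d(x)\leq L-K$. We have $G(x,y)=G(N-x,N-y)$, and~\eqref{eq:disc} also holds for $N-V$. We may therefore assume that $x=N-a$. Then
\begin{align*}
\E G(x,V)=\E G_a^+(V)+\E G_a^-(N-V),
\end{align*}
where, for $y\geq0$,
\begin{align*}
G_a^+(y)\triangleq\big(1+t(y)\big)\ln\frac{1+t(y-a)}{1+t(y)},\qquad
G_a^-(y)\triangleq\big(1-t(y)\big)\ln\frac{1-t(y+a)}{1-t(y)}\geq0.
\end{align*}
Both functions vanish for $y\geq a+K$, so the cutoff at $L$ has no effect. Both vanish identically if $a=0$.

\medskip\noindent\textbf{Case 1:} $1\leq a\leq\beta K$.

Use the inequality $v\ln(v'/v)\geq(v'-v)-(v'-v)^2/v'$. The linear terms are $t(y-a)-t(y)$ and $t(y)-t(y+a)$. Both equal $\theta a/K$ on $[a:K-a]$. Both are nonnegative elsewhere, except that the first may be as small as $-a/K$ on $[0:a-1]$. Each quadratic term is at most $(a/K)^2/(1-\theta)$ and vanishes for $y\geq2K$. By~\eqref{eq:disc},
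\begin{align*}
N\,\E G(x,V)\geq a\Big(2\theta-5\beta-3\delta-\frac{6\beta}{1-\theta}\Big)\geq2\theta-\epsilon/3,
\end{align*}
provided that $\beta$ and $\delta$ are small enough. We now fix such a $\beta$.

\medskip\noindent\textbf{Case 2:} $\beta K<a\leq L-K$.

Let $\ell(y)\triangleq\ln(1+t(y))$. This function is even, and $\ell(y-a)\geq\ell(y)$ for $y\geq a$. Hence
\begin{align*}
\sum_{y\geq0}G_a^+(y)&=\sum_{j=1}^a\ell(j)+\sum_{y\geq0}t(y)\big(\ell(y-a)-\ell(y)\big)\\
&\geq\sum_{j=1}^a\ell(j)-\theta\sum_{y=0}^{a-1}\ell(y)
\geq(1-\theta)\lfloor\beta K\rfloor\ln\tfrac54-1.
\end{align*}
The support of $G_a^+$ lies in two disjoint intervals of at most $2K$ points each. Its supremum norm and total variation are bounded by an absolute constant. Summation by parts and~\eqref{eq:disc} give
\begin{align*}
N\,\E G(x,V)\geq(1-\theta)\lfloor\beta K\rfloor\ln\tfrac54-1-C\delta K
\end{align*}
with $C$ absolute. Choose $\delta$ small enough, and then $K$ large enough, that this exceeds $2$. These choices do not depend on $L$.

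\medskip
It remains to consider $d(x)>L-K$. By~\eqref{eq:bulk}, we have $G(x,y)\geq0$ unless $d(y)<K$. Thus $N\,\E G(x,V)\geq-C_\theta K$ for a constant depending only on $\theta$. By~\eqref{eq:tight}, we can choose $L$ so that $(C_\theta K+2)\,\PP(d(U)>L-K)\leq\epsilon/3$. Averaging over $x$ proves~\eqref{eq:goal}. \qed

\section{From a Unique-Sum Pair to Flat Pairs}\label{sec:coupling}

In this section, we bound the size of a unique-sum pair in terms of its one-coordinate marginals. Fix $D,\theta,K,L$. All estimates will be uniform in $u\in[1,2]$.

The \emph{trace} of a vector over $[0:N]$ is obtained by replacing each entry $y$ with $d(y)>L$ by the symbol $*$. For a vector $\bx$ and a trace $\bv$ of the same length, define
\begin{align*}
F(\bx,\bv)\triangleq\prod_{i:\,v_i\neq*}\omega(x_i+v_i).
\end{align*}
The next lemma is the main step. Its proof is given in Section~\ref{sec:pf-coupling}.

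\begin{lemma}\label{lem:coupling}
Let $m\leq n$. Let $\bX,\bY$ be random vectors in $[0:N]^m$, and let $S$ be a finite random variable such that $(\bX,S)$ is independent of $\bY$. Suppose that every $(X_i,Y_i)$ is oriented and $D$-flat, and that
\begin{align*}
H(\bX+\bY)\geq m\ln(2N+1)-Dn/N,\qquad H(S)\leq n/\sqrt N.
\end{align*}
Let $\bT$ be the trace of $\bY$, and put $f(S,\bv)\triangleq\E[F(\bX,\bv)\mid S]$. Then
\begin{align*}
\E\ln f(S,\bT)\geq\sum_{i=1}^m\E G(X_i,Y_i)-o(n/N).
\end{align*}
\end{lemma}

\begin{proposition}\label{prop:multi}
Fix $c\geq1$ and $0<\epsilon\leq1$, put $D\triangleq2c/\epsilon$, and let $N$ be sufficiently large. Let $\bX,\bY$ be independent and uniform on the two sets of a unique-sum pair with
\begin{align}
\ln\big(|\cX||\cY|\big)\geq n\ln(2N+1)-cn/N.\label{eq:large}
\end{align}
Let $I_1$ be the set of $i$ for which $(X_i,Y_i)$ is $D$-flat and oriented, $I_2$ the set of the other $D$-flat coordinates, and $I_0$ the set of the remaining coordinates. Then $|I_0|\leq\epsilon n$, and for every $u\in[1,2]$,
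\begin{align*}
N\ln\frac{|\cX||\cY|}{(2N)^n}\leq2\epsilon n+\sum_{i\in I_1}\Phi_u(X_i,Y_i)+\sum_{i\in I_2}\Phi_u(Y_i,X_i).
\end{align*}
\end{proposition}

\begin{proof}
The equality $\bx-\by=\bx'-\by'$ is equivalent to $\bx+\by'=\bx'+\by$. Hence both $\bX+\bY$ and $\bX-\bY$ have entropy $\ln(|\cX||\cY|)$. By subadditivity and~\eqref{eq:large}, each of the two conditions for flatness fails in at most $cn/D$ coordinates. So $|I_0|\leq\epsilon n$.

Take $\theta,K,L$ from Proposition~\ref{prop:single}. Each sum occurs at most once, so
\begin{align}
|\cX||\cY|\;\E\prod_{i\notin I_0}\omega(X_i+Y_i)\leq(2N+1)^{|I_0|}\,\Omega^{\,n-|I_0|}.\label{eq:count}
\end{align}
Let $\bT$ be the trace of $\bY_{I_1}$, and $\bT'$ the trace of $\bX_{I_2}$. By~\eqref{eq:spread}, each entry of a trace differs from $*$ with probability $O(1/N)$. Both traces therefore have entropy $O(n\ln N/N)$.

By~\eqref{eq:bulk}, the product in~\eqref{eq:count} is at least $F(\bX_{I_1},\bT)\,F(\bY_{I_2},\bT')$. Given $(\bT,\bT')$, the vectors $\bX$ and $\bY$ are independent, with $\bX$ conditioned only on $\bT'$ and $\bY$ only on $\bT$. Define
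\begin{align*}
f_1(\bT',\bv)\triangleq\E[F(\bX_{I_1},\bv)\mid\bT'],\qquad f_2(\bT,\bv')\triangleq\E[F(\bY_{I_2},\bv')\mid\bT].
\end{align*}
Jensen's inequality gives
\begin{align*}
\ln\E\prod_{i\notin I_0}\omega(X_i+Y_i)\geq\E\ln f_1(\bT',\bT)+\E\ln f_2(\bT,\bT').
\end{align*}
By~\eqref{eq:large}, the restriction of $\bX+\bY$ to any $m$ coordinates has entropy at least $m\ln(2N+1)-cn/N$. We can thus apply Lemma~\ref{lem:coupling} on $I_1$ with $S=\bT'$, and on $I_2$ with the codes interchanged and $S=\bT$. The right side above is at least
\begin{align*}
\sum_{i\in I_1}\E G(X_i,Y_i)+\sum_{i\in I_2}\E G(Y_i,X_i)-o(n/N).
\end{align*}
Now take logarithms in~\eqref{eq:count}, use $N\ln(\Omega/2N)\leq(\Omega-2N)/2$, and apply Proposition~\ref{prop:single}. The total error is at most $|I_0|/2+\epsilon n+o(n)\leq2\epsilon n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coupling}}\label{sec:pf-coupling}

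We work under the hypotheses of Lemma~\ref{lem:coupling} and write $\bZ\triangleq\bX+\bY$. We will use the following consequence of Jensen's inequality twice:
\begin{align}
\E_P\varphi\leq\KL(P\|Q)+\ln\E_Qe^{\varphi}.\label{eq:DV}
\end{align}
Put
\begin{align*}
\rho_i\triangleq\PP(T_i\neq*\mid\bT_{<i}),\qquad\tau\triangleq N^{-9/10}.
\end{align*}
By~\eqref{eq:spread}, we have $\E\rho_i=O(1/N)$. We first show that the positions where $\bY$ approaches an end of the alphabet are hard to predict.

\begin{lemma}\label{lem:unpredictable}
We have $\sum_i\E\big[\rho_i\ind\{\rho_i>\tau\}\big]=o(n/N)$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$ and take $k=k(D,\gamma)$ from Lemma~\ref{lem:rigidity}. Let $A_\gamma$ be the set of points of $[0:2N]$ within distance $L+k$ of $\{0,N,2N\}$. If $T_i\neq*$ and $d(X_i)\leq k$, then $Z_i\in A_\gamma$.

Let $T_i^\circ$ equal $T_i$ when $Z_i\notin A_\gamma$, and $*$ otherwise. Independence gives $\PP(T_i^\circ\neq*)\leq C\gamma/N$, where $C$ depends only on $D$ and $L$. By~\eqref{eq:cells},
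\begin{align*}
H(T_i\mid Z_i)\leq\PP(Z_i\in A_\gamma)\ln(2L+3)+H(T_i^\circ)\leq\frac{C\gamma\ln N}N+O(1/N).
\end{align*}
Since $\gamma$ is arbitrary, $H(T_i\mid Z_i)=o(\ln N/N)$.

Put $\delta_i\triangleq\ln(2N+1)-H(Z_i\mid\bT_{<i})$. The chain rule gives
\begin{align*}
H(\bZ)\leq H(\bZ,\bT)\leq\sum_i\big(H(Z_i\mid\bT_{<i})+H(T_i\mid Z_i)\big),
\end{align*}
so $\sum_i\delta_i=o(n\ln N/N)$.

The number $\delta_i$ is the relative entropy of the law of $(Z_i,\bT_{<i})$ with respect to the law $Q$ in which $Z_i$ is replaced by an independent uniform variable. Consider the event
\begin{align*}
\mathcal E_i\triangleq\{\rho_i>\tau,\ Z_i\in A_{1/2}\}.
\end{align*}
Markov's inequality gives $\PP(\rho_i>\tau)=O(N^{-1/10})$, so $Q(\mathcal E_i)=O(N^{-11/10})$. Applying~\eqref{eq:DV} with $\varphi=\frac1{10}(\ln N)\ind_{\mathcal E_i}$ yields
\begin{align*}
\tfrac1{10}(\ln N)\,\PP(\mathcal E_i)\leq\delta_i+O(1/N).
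\end{align*}
Hence $\sum_i\PP(\mathcal E_i)=o(n/N)$. Finally, $X_i$ is independent of $\bY$, so
\begin{equation*}
\PP(\mathcal E_i)\geq\tfrac12\,\PP(\rho_i>\tau,\ T_i\neq*)=\tfrac12\,\E\big[\rho_i\ind\{\rho_i>\tau\}\big].\qedhere
\end{equation*}
\end{proof}

Next, we reveal a small amount of information about $\bX$, after which its marginals are insensitive to further sparse observations.

\begin{lemma}\label{lem:pinning}
There is a finite random variable $\Theta$ that determines $S$, with $(\bX,\Theta)$ independent of $\bY$, such that the following hold.
\begin{itemize}
\item[(a)] Every finite random variable $W$ jointly distributed with $(\bX,\Theta)$ satisfies
\begin{align*}
\sum_iI(X_i;W\mid\Theta)\leq N^{1/4}I(\bX;W\mid\Theta)+n/N.
\end{align*}
\item[(b)] The biases $\xi_i\triangleq\E[b(X_i)\mid\Theta]$ satisfy $\sum_i\E|\xi_i|=o(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the finite random variables that are jointly distributed with $(\bX,S)$ and determine $S$, choose $\Theta$ so that
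\begin{align*}
\sum_iH(X_i\mid\Theta)+N^{1/4}I(\bX;\Theta)
\end{align*}
is within $n/N$ of its infimum. Realize $(\bX,\Theta)$ independently of $\bY$. Comparison with the variable $(\Theta,W)$ proves~(a). Comparison with $S$ gives
\begin{align*}
I(\bX;\Theta)\leq nN^{-1/4}\ln q+H(S)+n/N=o(n).
\end{align*}
Since $I(\bZ;\Theta)\leq I(\bX;\Theta)$, it follows that $\sum_i\big(\ln(2N+1)-H(Z_i\mid\Theta)\big)=o(n)$. Pinsker's inequality and the Cauchy--Schwarz inequality give $\sum_i\E\big|\E[\sgn(Z_i-N)\mid\Theta]\big|=o(n)$. Part~(b) now follows from~\eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
We construct a copy of $\bT$ that is independent of $\Theta$ but correlated with $\bX$. To do so, we read $X_i$ at every position where the copy differs from $*$, and also at a much larger, but still sparse, set of decoy positions.

\medskip\noindent\textbf{Step 1: the coupling.}
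Start from $(\bX,\Theta)$. For $i=1,\dots,m$, we generate an observation $W_i$, which determines a symbol $\widetilde T_i$. Write $\cF_i\triangleq(\Theta,W_1,\dots,W_i)$.

Given $\cF_{i-1}$, let $P_i$ be the conditional law of $X_i$, and let $\bar b_i\triangleq\sum_xP_i(x)b(x)$. Let $Q_i$ be the law of $T_i$ given that $\bT_{<i}$ takes the value $\widetilde\bT_{<i}$. Put $\tilde\rho_i\triangleq1-Q_i(*)$ and $r\triangleq N^{-1/2}$. Define a measure $\nu_i$ by
\begin{align*}
\nu_i(v)\triangleq Q_i(v)\quad(v\neq*),\qquad\nu_i(*)\triangleq rQ_i(*).
\end{align*}
Its total mass $r_i$ satisfies $r\leq r_i\leq\min\{1,r+\tilde\rho_i\}$. Set $s(*)\triangleq0$ and
\begin{align*}
\bar s_i&\triangleq\frac1{r_i}\sum_v\nu_i(v)s(v),\qquad
\chi_i\triangleq\ind\Big\{\tilde\rho_i\leq\tau,\ |\bar b_i|\leq\frac{1-\theta}4\Big\},\\
\kappa_i(x,v)&\triangleq1+\chi_i\big(b(x)-\bar b_i\big)\big(s(v)-\bar s_i\big).
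\end{align*}
We have $|\bar s_i|\leq\tilde\rho_i/r$, which is at most $N^{-2/5}$ when $\chi_i=1$. Since $|s|\leq\theta$, it follows for large $N$ that
\begin{align}
(1-\theta)/2\leq\kappa_i\leq2.\label{eq:kappa}
\end{align}
Given $(\bX,\cF_{i-1})$, choose $W_i$ as follows.
\begin{itemize}
\item With probability $1-r_i$, set $W_i=\emptyset$ and $\widetilde T_i=*$.
\item For each $v$, including $v=*$, with probability $\nu_i(v)\kappa_i(X_i,v)$, set $W_i=(X_i,v)$ and $\widetilde T_i=v$.
\end{itemize}
These probabilities sum to one by the choice of $\bar s_i$. By the choice of $\bar b_i$, we have $\sum_xP_i(x)\kappa_i(x,v)=1$, so the law of $\widetilde T_i$ given $\cF_{i-1}$ is $Q_i$. By induction, the construction is well defined, $\widetilde\bT$ has the law of $\bT$, and $\widetilde\bT$ is independent of $\Theta$. In particular, $\tilde\rho_i$ has the law of $\rho_i$ and is independent of $\Theta$.

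\medskip\noindent\textbf{Step 2: the marginals barely change.}
Given $\cF_{i-1}$, the event $W_i\neq\emptyset$ is independent of $\bX$. Therefore
\begin{align*}
I(\bX;\bW\mid\Theta)\leq\sum_i\E r_i\,\ln\big(q(2L+3)\big)=O(nN^{-1/2}\ln N).
\end{align*}
Let $P_i^\Theta$ be the law of $X_i$ given $\Theta$, and let $e_i\triangleq\|P_i-P_i^\Theta\|_1$. Pinsker's inequality gives $\E e_i^2\leq2I(X_i;\bW\mid\Theta)$. By Lemma~\ref{lem:pinning}(a) and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_i\E e_i=O\big(nN^{-1/8}\sqrt{\ln N}\big).
\end{align*}
Since $9/10+1/8>1$, we have $\tau\sum_i\E e_i=o(n/N)$. Also,
\begin{align*}
\tilde\rho_ie_i\leq\tau e_i+2\tilde\rho_i\ind\{\tilde\rho_i>\tau\},\qquad
\E\big[\tilde\rho_i|\xi_i|\big]=O(1/N)\,\E|\xi_i|.
\end{align*}
Define
\begin{align*}
\eta_i\triangleq\tilde\rho_i\big(|\xi_i|+e_i+N^{-2/5}+\ind\{\tilde\rho_i>\tau\}\big).
\end{align*}
Lemmas~\ref{lem:unpredictable} and~\ref{lem:pinning}(b) now give
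\begin{align}
\sum_i\E\eta_i=o(n/N).\label{eq:errors}
\end{align}

\medskip\noindent\textbf{Step 3: the cost of the coupling.}
As $\Theta$ determines $S$, Jensen's inequality shows that
\begin{align*}
\E\ln f(S,\bv)\geq\E\ln\E[F(\bX,\bv)\mid\Theta]
\end{align*}
for each fixed $\bv$. Apply~\eqref{eq:DV} with $\varphi=\ln F(\cdot,\bv)$, with $Q$ the law of $\bX$ given $\Theta$, and with $P$ its law given $\Theta$ and $\widetilde\bT=\bv$. Since $\widetilde\bT$ is independent of $\Theta$, averaging gives
\begin{align}
\E\ln f(S,\bT)\geq\E\ln F(\bX,\widetilde\bT)-I(\bX;\widetilde\bT\mid\Theta).\label{eq:variational}
\end{align}
By Step~1, $H(\widetilde\bT\mid\Theta)=\sum_iH(\widetilde T_i\mid\cF_{i-1})$. Conditioning reduces entropy, so $H(\widetilde\bT\mid\bX,\Theta)\geq\sum_iH(\widetilde T_i\mid\bX,\cF_{i-1})$. Hence
\begin{align*}
I(\bX;\widetilde\bT\mid\Theta)&\leq\sum_iI\big(\bX;\widetilde T_i,\ind\{W_i\neq\emptyset\}\mid\cF_{i-1}\big)\\
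&=\sum_i\E\sum_{x,v}P_i(x)\nu_i(v)\,\kappa_i(x,v)\ln\kappa_i(x,v).
\end{align*}
Using $\kappa\ln\kappa\leq(\kappa-1)+(\kappa-1)^2$, we see that the terms with $v=*$ in the inner sum total at most $r\chi_i\bar s_i^{\,2}\leq\tilde\rho_iN^{-2/5}\leq\eta_i$. Thus~\eqref{eq:errors} and~\eqref{eq:variational} imply
\begin{align}
\E\ln f(S,\bT)\geq\sum_i\E\sum_x\sum_{v\neq*}P_i(x)Q_i(v)\,\kappa_i(x,v)\ln\frac{\omega(x+v)}{\kappa_i(x,v)}-o(n/N).\label{eq:almost}
\end{align}

\medskip\noindent\textbf{Step 4: passing to the marginals.}
Considering the two values of $\chi_i$ separately gives
\begin{align*}
|\kappa_i(x,v)-w(x,v)|=O\big(|\bar b_i|+N^{-2/5}+\ind\{\tilde\rho_i>\tau\}\big),\qquad v\neq*.
\end{align*}
Moreover, $|\bar b_i|\leq|\xi_i|+e_i$. On the range~\eqref{eq:kappa}, which contains the values of $w$, the function $\kappa\mapsto\kappa\ln(\omega/\kappa)$ is bounded and Lipschitz with constants depending only on $\theta$. Replacing $\kappa_i$ by $w$ and $P_i$ by $P_i^\Theta$ therefore changes the $i$-th inner sum in~\eqref{eq:almost} by $O(\eta_i)$. That sum becomes
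\begin{align*}
\sum_x\sum_{v\neq*}P_i^\Theta(x)Q_i(v)G(x,v).
\end{align*}
Here $P_i^\Theta$ is a function of $\Theta$, and $Q_i$ is a function of $\widetilde\bT_{<i}$. They are independent, so the expectation of this sum is $\E G(X_i,Y_i)$. The lemma follows from~\eqref{eq:errors}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Lower bound.}
For $q=2$, take a one-word code $\cX$ and $\cY=\{0,1\}^n$. Now let $q\geq3$ and $0\leq k\leq n$. A uniformly random square matrix over $\mathbb F_2$ is invertible with probability greater than $1/4$. So there is a binary $k\times n$ matrix $A$ for which at least a quarter of the $k$-sets of columns are independent. Let
\begin{align*}
\cX\triangleq\{N\boldsymbol c:\ \boldsymbol c\in\{0,1\}^n,\ A\boldsymbol c=\boldsymbol0\text{ over }\mathbb F_2\},
\end{align*}
and let $\cY$ consist of all $\by$ for which $\{i:y_i\in\{0,N\}\}$ is one of these independent $k$-sets.

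The sum $\bx+\by$ reveals this set, as the set of positions where the sum is divisible by $N$. In every other position, it reveals both symbols. The equation $A\boldsymbol c=\boldsymbol 0$ then determines the rest of $\bx$, and hence $\by$. So $(\cX,\cY)$ is a unique-sum pair with
\begin{align}
|\cX|\geq2^{n-k},\qquad|\cY|\geq\frac14\binom nk2^k(q-2)^{n-k}.\label{eq:construction}
\end{align}
By the binomial theorem, some $k$ gives $|\cX|^p|\cY|\geq(2^p(q-2)+2)^n/(4(n+1))$.

\medskip\noindent\textbf{Upper bound.}
Fix $0<\epsilon<1$. Every unique-sum pair satisfies $|\cX|^p|\cY|=(|\cX||\cY|)^p|\cY|^{1-p}\leq(2^pq)^n$. For $p\leq\epsilon$, the base $2^pq$ exceeds $2^p(q-2)+2$ by at most $2\epsilon$.

Let $\epsilon\leq p\leq1$, and put $\lambda\triangleq1/p-1$ and $u\triangleq2^{1-p}$. Since $2^pN\leq2^p(q-2)+2$, we may assume that $|\cX|^p|\cY|\geq(2^pN)^n$. Consider the identity
\begin{align}
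\frac Np\ln\frac{|\cX|^p|\cY|}{(2^pN)^n}=N\ln\frac{|\cX||\cY|}{(2N)^n}+\lambda N\ln\frac{|\cY|}{N^n}.\label{eq:split}
\end{align}
Its left side is nonnegative, and its last term is at most $\lambda n$. Hence~\eqref{eq:large} holds with $c=1/\epsilon$. We bound the first term on the right by Proposition~\ref{prop:multi}, and the second by $\sum_i\lambda N(H(Y_i)-\ln N)$.

A coordinate in $I_0$ contributes at most $\lambda$. A coordinate in $I_2$ contributes at most $u-1$, because $\Phi_u\leq u-1$ and $H(Y_i)\leq\ln N$ by Lemma~\ref{lem:rigidity}.

For $i\in I_1$, put
\begin{align*}
g_y\triangleq N\,\PP(Y_i=y),\qquad a_0\triangleq2\,\PP(X_i=N),\qquad a_N\triangleq2\,\PP(X_i=0).
\end{align*}
By~\eqref{eq:sign}, both $a_0$ and $a_N$ are at most $1+o(1)$. Applying $g-g\ln g\leq1$ to the $N-1$ interior symbols gives
\begin{align*}
N\big(H(Y_i)-\ln N\big)\leq-1+\sum_{y\in\{0,N\}}(g_y-g_y\ln g_y).
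\end{align*}
We also have $\ln u=\lambda p\ln2$, and $g-g\ln g-gx\leq e^{-x}$ for $g\geq0$. The contribution of $i$ is therefore at most
\begin{align*}
&u-1-\lambda+\sum_{y\in\{0,N\}}\Big(a_y-1+\lambda\big(g_y-g_y\ln g_y-g_ya_yp\ln2\big)\Big)\\
&\qquad\leq u-1-\lambda+\sum_{y\in\{0,N\}}\big(a_y-1+\lambda2^{-pa_y}\big).
\end{align*}
For $a\geq0$, the function $a\mapsto a-1+\lambda2^{-pa}$ has derivative in $(0,1]$. So the last expression is at most
\begin{align*}
u-1-\lambda+\lambda2^{1-p}+o(1)=(u-1)/p+o(1).
\end{align*}

Summing the contributions and multiplying~\eqref{eq:split} by $p/n$, we obtain
\begin{align*}
\frac Nn\ln\frac{|\cX|^p|\cY|}{(2^pN)^n}\leq u-1+p(2+\lambda)\epsilon+o(1)\leq u-1+2\epsilon+o(1).
\end{align*}
Since $2^p(N+u-1)=2^p(q-2)+2$, this gives $\mu_q(p)\leq2^p(q-2)+2+4\epsilon+o(1)$, uniformly in $p$. As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
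The first assertion is the case $p=1$. Taking $k=\lfloor2n/q\rfloor$ in~\eqref{eq:construction} gives $\beta_q\geq1-2/q$. Conversely, for fixed $p>0$, Theorem~\ref{thm:main} gives $2^{p\beta_q}q\leq2^p(q-2)+2+o(1)$. Hence
\begin{align*}
\liminf_{q\to\infty}q(1-\beta_q)\geq\frac{2(1-2^{-p})}{p\ln2},
\end{align*}
and the right side tends to $2$ as $p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Write $\Lambda\triangleq(|\cX||\cY|)^{1/n}$. Since $\Delta\leq1$, we may assume that $\Lambda\geq2N-4$. Then~\eqref{eq:large} holds with $c=3$ for large $N$. Apply Proposition~\ref{prop:multi} with $u=1$. As $\Phi_1(U,V)=-2\,\PP(0<U<N)$ and $|I_0|\leq\epsilon n$, we get
\begin{align*}
N\ln(\Lambda/2N)\leq4\epsilon-2\Delta.
\end{align*}
Thus $\Lambda\leq2N-4\Delta+8\epsilon+O(1/N)$ for every fixed $\epsilon$ and all large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
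Put $n\triangleq N^2$ and $h\triangleq\lfloor N-N^{2/3}\rfloor$. Fix $h$ consecutive integers centered as closely as possible at $n/2$. Let $\cX$ consist of the words in $\{0,N\}^n$ whose number of nonzero entries is one of these integers. Let
\begin{align*}
\cY\triangleq[0:N-1]^n\ \cup\ \big\{\by\in[1:N]^n:\ \text{at least $h$ entries of $\by$ equal }N\big\}.
\end{align*}
Suppose that $\bx+\by=\bx'+\by'$ with $\by\neq\by'$. Then $\by\equiv\by'\pmod N$, so these two words lie in different parts of $\cY$, and their coordinate sums differ by at least $hN$. The coordinate sums of $\bx$ and $\bx'$ differ by at most $(h-1)N$, a contradiction. Hence $(\cX,\cY)$ is a unique-sum pair.

By the central limit theorem, $|\cX|/2^n$ tends to the probability that a standard normal variable lies in $[-1,1]$, which exceeds $0.682$. By Chebyshev's inequality, $|\cY|/N^n\to2$. For large $N$, we conclude that
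\begin{equation*}
\mu_q\geq2N\cdot1.36^{1/N^2}\geq2N+\frac{2\ln1.36}N>2q-2+\frac{0.6}q.\qedhere
\end{equation*}
\end{proof}

\end{document}
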